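\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ob}{\mathbb{O}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\wbar}{\bar{w}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\e}{\varepsilon}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\tp}{tp}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\indast}{\ind^{\!\ast}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
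\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A simple theory with contractible types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simple unstable continuous theory in which the set of realizations of every complete type is contractible. This strengthens Hanson's theorem that some strictly simple theory has no non-algebraic crisp imaginary types, and it answers his question of whether strict simplicity is compatible with the connectivity property $(\star)$. We also find the exact limit of the phenomenon. Given a modulus $h$, there is a strictly simple theory in which any two tuples with the same type over a model are joined within that type by a path of modulus $h$ if and only if $h(t)/t\to\infty$ as $t\to0$.
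\end{abstract}

\maketitle

\section*{Introduction}

An old problem in continuous logic asks for a strictly simple (that is, simple and unstable) theory that is not a discrete theory in disguise; see the introduction of \cite{EG}. The obvious attempts overshoot. For instance, Ben Yaacov showed that a simple randomization is stable \cite[Cor.~4.13]{BYrand}, and Due\~nez and Iovino recently showed that passing to probability mixtures turns the independence property into TP$_2$ \cite{DI}.

The strongest positive result we know of is due to Hanson \cite[Thm.~2.38]{Hanson}. He proved that the theory of richly branching $\mathbb{R}$-forests with a generic binary predicate is strictly simple and has no non-algebraic crisp imaginary types. (A type is \emph{crisp} if the metric is $\{0,1\}$-valued on its realizations.) In particular, it interprets no infinite discrete structure. As he points out, the example is still disconnected in a way that Hilbert spaces and probability algebras are not, since its spheres are ultrametric spaces. To capture the difference he introduced the following stronger property.
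\begin{itemize}
\item[$(\star)$] Every subset of a finite power of the monster model that is type-definable over a small set has boundedly many connected components in the metric topology.
\end{itemize}

\begin{quest}[{Hanson \cite[Question~3.3]{Hanson}}]\label{q:hanson}
Can a theory with $(\star)$ be strictly simple?
\end{quest}

We show that it can, and we determine how well connected its types can be. Call a theory \emph{$h$-connected} if any two finite tuples with the same type over a model are joined, within that type, by a path with modulus of continuity $h$ (Definition~\ref{def:conn}). This implies $(\star)$. Hilbert spaces and randomizations are $h$-connected for a linear $h$.

\begin{mainthm}
Let $h$ be a modulus.
\begin{enumerate}
\item If $h(t)/t\to\infty$ as $t\to0$, then there is a strictly simple $h$-connected theory. It can be taken to have a countable language and quantifier elimination, and to be such that every complete type in finitely many variables, over any small set, has a contractible set of realizations.
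\item Otherwise, every simple $h$-connected theory is stable.
\end{enumerate}
\end{mainthm}

So every H\"older exponent less than $1$ is compatible with strict simplicity, as is a modulus like $t\log(e/t)$, but a Lipschitz modulus is not. Part (2) contains the stability of simple randomizations as a special case, although it does not give Ben Yaacov's stronger conclusion about TP$_2$.

Section~\ref{sec:conn} contains the basic definitions, and Section~\ref{sec:example} proves (1). Like Hanson, we add a generic binary predicate to a geometry in which independence is free amalgamation. The difference is that we replace the real-valued metric of a tree with an equality relation taking values in a compact distributive lattice. Structures of this kind are the Heyting-valued models of \cite{FS}, and amalgamation of ultrametric spaces over finite distributive lattices appears in \cite{Braunfeld}. To get connected types we need a lattice whose bottom element is a finite meet of elements arbitrarily near the top. Its construction rests on an idea of Lawson \cite{Lawson}, who used logarithmic weights to build compact semilattices and distributive lattices with no nontrivial continuous homomorphism to the interval (see also \cite{Gierz}). We build a variant from scratch, because we need an openness property and control over the modulus.

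Section~\ref{sec:lip} proves (2) and ends with two questions that we have not settled. In particular, we do not know whether an example can be supersimple.

\subsection*{Notation}

We use continuous logic as in \cite{BBHU}. Throughout, $T$ is a complete theory and $\Ob$ is a saturated monster model. A set is \emph{small} if its cardinality is less than that of $\Ob$. Parameter sets and models other than $\Ob$ are small. Tuples, finite or not, carry the supremum metric, and $p(\Ob)$ is the set of realizations of $p$ with this metric.

\section{Connected types}\label{sec:conn}

\begin{defn}\label{def:conn}
A \emph{modulus} is a non-decreasing function $h:[0,1]\to[0,\infty)$ that is positive on $(0,1]$ and satisfies $\lim_{t\to0}h(t)=h(0)=0$. An \emph{$h$-path} is a map $\gamma$ on $[0,1]$ with $d(\gamma(t),\gamma(t'))\le h(|t-t'|)$ for all $t,t'$. A theory is \emph{$h$-connected} if, for every model $M$ and every complete type $p$ over $M$ in finitely many variables, any two points of $p(\Ob)$ are joined by an $h$-path in $p(\Ob)$.
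\end{defn}

Note that the same $h$ has to work for tuples of every length.

\begin{prop}\label{prop:star}
An $h$-connected theory has $(\star)$, and hence has no non-algebraic crisp imaginary types.
\end{prop}
\begin{proof}
A set that is type-definable over a model $M$ is a union of boundedly many sets $p(\Ob)$ with $p$ complete over $M$, and each of these is connected. The second statement follows from the first by \cite[Prop.~3.1]{Hanson}.
\end{proof}

The familiar examples have Lipschitz paths. In the unit ball of a Hilbert space, two tuples with the same type over $M$ differ by a rotation $e^X$ of a finite-dimensional subspace of $M^\perp$, with $\|X\|\le\pi$. Applying $e^{tX}$ gives an $h$-path for $h(t)=\pi t$. In a randomization, given $\abar\equiv_M\bbar$, take an increasing family of events $E_t$ of probability $t$, independent of $M\abar\bbar$. Letting $\gamma(t)$ equal $\bbar$ on $E_t$ and $\abar$ elsewhere gives an $h$-path for $h(t)=t$.

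We will use the Kim--Pillay theorem \cite{KP} in both directions. For continuous logic it is due to Ben Yaacov; see \cite[Thm.~1.51]{BYsimple} and \cite{BYthick}.

\begin{fact}\label{fact:KP}
$T$ is simple if and only if there is an automorphism-invariant ternary relation $\ind$ on small sets with the following properties.
\begin{itemize}
\item (Symmetry) $B\ind_AC$ if and only if $C\ind_AB$.
\item (Transitivity) $B\ind_ACD$ if and only if $B\ind_AC$ and $B\ind_{AC}D$.
\item (Finite character) $B\ind_AC$ if and only if $B_0\ind_AC_0$ for all finite $B_0\subseteq B$ and $C_0\subseteq C$.
\item (Local character) For all $A,B$ there is $A_0\subseteq A$ with $|A_0|\le|B|+|T|$ and $B\ind_{A_0}A$.
\item (Extension) For all $A,B,C$ there is $B'\equiv_AB$ with $B'\ind_AC$.
\item (Independence theorem) If $A$ is a model, $B_0\ind_AB_1$, $C_0\equiv_AC_1$, and $C_i\ind_AB_i$ for $i<2$, then there is $C\ind_AB_0B_1$ with $C\equiv_{AB_i}C_i$ for $i<2$.
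\end{itemize}
In this case $\ind$ is non-dividing independence.
\end{fact}

\section{Generic binary predicates over a compact lattice}\label{sec:example}

For this section, fix a modulus $h$ with $h(t)/t\to\infty$ as $t\to0$.

\subsection{A compact substitute for the measure algebra}

The measure algebra of $[0,1]$ is a semilattice whose top element is a finite join of arbitrarily small elements, but it is not compact. The size of $U\cup V$ depends on how $U$ and $V$ overlap at arbitrarily fine scales. We remove this dependence by measuring size logarithmically at each scale.

Given constants $K_j\ge1$ for $j<\omega$, define
\[
g_j(u)=\frac{\log(1+K_ju)}{\log(1+K_j)},\qquad L_j=\frac{K_j}{\log(1+K_j)},\qquad \delta_j=\frac{\log2}{\log(1+K_j)},
\]
and let $P_j=\prod_{i<j}L_i$. On $[0,\infty)$ the function $g_j$ is increasing, concave, subadditive and $L_j$-Lipschitz. It fixes $0$ and $1$, and $g_j(2u)\le g_j(u)+\delta_j$. Choose the $K_j$ recursively so that
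\[
P_j\delta_j\le2^{-j}.
\]
Then choose integers $1=n_0<n_1<\cdots$, each dividing the next, so that
\begin{equation}\label{eq:nj}
P_{j+1}\,t\le h(t)\qquad\text{whenever $j\ge1$ and $t\le1/n_j$.}
\end{equation}
This is the only use of our assumption on $h$.

Divide $[0,1)$ into $n_j$ half-open intervals of equal length, called \emph{$j$-cells}. Let $V_j$ be the set of non-negative functions on $[0,1)$ that are constant on $j$-cells, and let $\Eb_j$ denote averaging over $j$-cells. Define $F_j:V_{j+1}\to V_j$ by $F_j(f)=g_j\circ\Eb_jf$. This map is monotone, subadditive and $L_j$-Lipschitz in the supremum norm. It commutes with multiplication by $1_U$ when $U$ is a union of $j$-cells, and
\begin{equation}\label{eq:max}
F_j(f+f')\le\max(F_jf,F_jf')+\delta_j.
\end{equation}
For $i\le j$, let $F_{ij}=F_i\circ\dots\circ F_{j-1}:V_j\to V_i$. Since every $L_k\ge1$, this map is $P_j$-Lipschitz.

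\begin{defn}
Let $S$ be the set of sequences $s=(s_j)_{j<\omega}$ with $s_j\in V_j$, $s_j\le1$ and $s_j=F_j(s_{j+1})$ for all $j$. Give $S$ the product topology and the pointwise order. Let $\|s\|=s_0/C_0$, where we regard $s_0$ as a number and $C_0=\max(3,1/h(1/n_1))$.
\end{defn}

The space $S$ is compact and metrizable, with least element $0$ and greatest element $1$. If $u\in S$ and $U$ is a union of $j$-cells, let $u|U$ be the element of $S$ with $(u|U)_k=1_Uu_k$ for all $k\ge j$. Let $Q\subseteq[0,1]$ be the set of endpoints of cells. For $q\le q'$ in $Q$, let $\chi(q,q')=\chi(q',q)=1|[q,q')$.

\begin{lem}\label{lem:S}\
\begin{enumerate}
\item Any $s,t\in S$ have a least upper bound $s\sqcup t$, and the operation $\sqcup$ is continuous.
\item The function $\|\cdot\|$ is continuous and monotone, vanishes only at $0$, and satisfies $\|s\sqcup t\|\le\|s\|+\|t\|$.
\item If $u^m\to s\sqcup t$, then there are $s^m\to s$ and $t^m\to t$ with $u^m\le s^m\sqcup t^m$.
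\item For $q,q',q''\in Q$, we have $\chi(q,q)=0$, $\chi(0,1)=1$, $\chi(q,q'')\le\chi(q,q')\sqcup\chi(q',q'')$ and $\|\chi(q,q')\|\le h(|q-q'|)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $z_i^j=F_{ij}(\max(s_j,t_j))$ for $i\le j$. By monotonicity, $z^j_i$ increases with $j$ to a limit $z_i\le1$, and $z=(z_i)_i$ belongs to $S$. It is an upper bound for $s$ and $t$. Any upper bound $u$ satisfies $u_i=F_{ij}(u_j)\ge z_i^j$, so $z=s\sqcup t$. Subadditivity gives $z_i\le s_i+t_i$ for all $i$. Applying this with $i=j+1$ and using \eqref{eq:max}, we get
\begin{equation}\label{eq:join}
\max(s_j,t_j)\le(s\sqcup t)_j\le\max(s_j,t_j)+\delta_j.
\end{equation}
Therefore $\|z_i-z_i^j\|_\infty\le P_j\delta_j\le2^{-j}$. So $z_i$ is a uniform limit of continuous functions of $(s,t)$.

For (2), we have just seen that $z_0\le s_0+t_0$, and $F_j(f)=0$ only if $f=0$. The rest is clear.

For (3), fix $j$ and suppose that $\|u_j-(s\sqcup t)_j\|_\infty\le\delta_j$. Let $U$ be the union of the $j$-cells on which $s_j\ge t_j$, and put $s'=s\sqcup(u|U)$ and $t'=t\sqcup(u|U^c)$. The formula for the join gives $u=(u|U)\sqcup(u|U^c)$, so $u\le s'\sqcup t'$. By \eqref{eq:join} we have $(u|U)_j\le s_j+2\delta_j$, and then $s_j\le s'_j\le s_j+3\delta_j$. Hence $\|s_i'-s_i\|_\infty\le3\cdot2^{-j}$ for all $i\le j$, and likewise for $t'$. Now apply this to $u=u^m$, with $j$ tending to infinity slowly enough as a function of $m$. For the finitely many $m$ to which it does not apply, take $s^m=t^m=1$.

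For (4), the first three statements hold because $(1|U)\sqcup(1|U')=1|(U\cup U')$. Let $r=|q-q'|>0$ and choose $j$ with $1/n_{j+1}<r\le1/n_j$. If $j=0$, then $\|\chi(q,q')\|\le1/C_0\le h(r)$. Otherwise, the interval between $q$ and $q'$ is contained in a union $U$ of $(j+1)$-cells of total length at most $3r$. Since $F_i(f)\le L_i\Eb_if$, we get $(1|U)_0\le3P_{j+1}r\le3h(r)$ by \eqref{eq:nj}.
\end{proof}

\subsection{The lattice of truth values}

\begin{defn}
Let $\Lambda$ be the set of non-empty closed upward closed subsets of $S$, ordered by inclusion and topologized by the Hausdorff metric. For $\alpha\in\Lambda$, let $|\alpha|=\min\{\|s\|:s\in\alpha\}$. For $q,q'\in Q$, let $\iota(q,q')=\up\chi(q,q')$, where $\up$ denotes upward closure.
\end{defn}

Since $\sqcup$ is continuous, the closure of an upward closed set is upward closed. So $\Lambda$ is a complete lattice, with top $\top=S$ and bottom $\bot=\{1\}$. Meets are intersections, and non-empty joins are closures of unions.

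\begin{lem}\label{lem:Lambda}\
\begin{enumerate}
\item $\Lambda$ is compact, and the binary operations $\wedge$ and $\vee$ are continuous.
\item We have $\alpha\wedge\bigvee_i\beta_i=\bigvee_i(\alpha\wedge\beta_i)$. Every join is the join of a countable subfamily.
\item The function $|\cdot|$ is continuous and order-reversing, vanishes only at $\top$, and satisfies $|\alpha\wedge\beta|\le|\alpha|+|\beta|$.
\item If $k\ge1$, $\alpha^1\wedge\dots\wedge\alpha^k\le\beta$ and $\beta_m\to\beta$, then there are $\alpha^i_m\to\alpha^i$ with $\alpha^1_m\wedge\dots\wedge\alpha^k_m\le\beta_m$ for all $m$.
\end{enumerate}
\end{lem}
\begin{proof}
For non-empty closed $\alpha,\beta\subseteq S$, the set $\alpha\sqcup\beta=\{s\sqcup t:s\in\alpha,\ t\in\beta\}$ depends continuously on $(\alpha,\beta)$. The elements of $\Lambda$ are the fixed points of $\alpha\mapsto\alpha\sqcup S$, and on $\Lambda$ we have $\alpha\cap\beta=\alpha\sqcup\beta$. Union is always continuous, so (1) follows. Part (3) follows from the same identity and Lemma~\ref{lem:S}(2).

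For (2), suppose that $s\in\alpha$ is the limit of points $s^m\in\beta_{i_m}$. Then $s\sqcup s^m\in\alpha\cap\beta_{i_m}$ and $s\sqcup s^m\to s$. This gives the non-trivial inclusion. The second statement holds because every subset of $S$ is separable.

For (4), if $k=1$ take $\alpha^1_m=\alpha^1\wedge\beta_m$. The case $k>2$ follows from $k=2$ by induction, so let $k=2$. Each $\alpha\in\Lambda$ is a limit of sets $\up E$ with $E\subseteq\alpha$ finite. By a diagonal argument, we may therefore assume that $\alpha^1=\up\{s^i:i<a\}$ and $\alpha^2=\up\{t^l:l<b\}$ for some finite $a$ and $b$. Each $s^i\sqcup t^l$ lies in $\beta$, so it is a limit of points of $\beta_m$. By Lemma~\ref{lem:S}(3), there are $s^{il}_m\to s^i$ and $t^{il}_m\to t^l$ with $s^{il}_m\sqcup t^{il}_m\in\beta_m$. Put
\[
\alpha^1_m=\up\Big\{\bigsqcup_{l<b}s_m^{il}:i<a\Big\},\qquad\alpha^2_m=\up\Big\{\bigsqcup_{i<a}t_m^{il}:l<b\Big\}.
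\]
These converge to $\alpha^1$ and $\alpha^2$, and every point of their intersection lies above some $s_m^{il}\sqcup t_m^{il}$.
\end{proof}

We will use the distributive law in (2) without comment.

\subsection{The model completion}

An \emph{atom} over a set $X$ is an expression $x=y$ or $R(x,y)$ with $x,y\in X$. For a finite set $\Delta$ of atoms, $\Delta\vdash\theta$ denotes consequence in classical first-order logic with equality. Here the elements of $X$ are treated as constants, which are not assumed to be distinct.

\begin{defn}
A \emph{$\Lambda$-structure} on $X$ assigns a value $\tv{\theta}\in\Lambda$ to each atom over $X$ in such a way that
\begin{equation}\label{eq:horn}
\bigwedge_{\delta\in\Delta}\tv{\delta}\le\tv{\theta}\qquad\text{whenever }\Delta\vdash\theta.
\end{equation}
A \emph{$\Lambda$-set} is defined in the same way using only equality atoms. For tuples, $\tv{\xbar=\ybar}$ means $\bigwedge_i\tv{x_i=y_i}$. We set $d(x,y)=|\tv{x=y}|$. An \emph{embedding} is a map, not necessarily injective, that preserves the values of all atoms.
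\end{defn}

Considering one $s\in S$ at a time shows that \eqref{eq:horn} is equivalent to its special cases
\begin{gather*}
\tv{x=x}=\top,\qquad\tv{x=y}=\tv{y=x},\qquad\tv{x=y}\wedge\tv{y=z}\le\tv{x=z},\\
\tv{\xbar=\ybar}\wedge\tv{R(\xbar)}\le\tv{R(\ybar)}.
\end{gather*}
By Lemma~\ref{lem:Lambda}(3), $d$ is a pseudo-metric. By Lemma~\ref{lem:S}(4), setting $\tv{q=q'}=\iota(q,q')$ makes $Q$ a $\Lambda$-set in which $\tv{0=1}=\bot$ and $d(q,q')\le h(|q-q'|)$.

The values of atoms are uniformly continuous with respect to $d$, with a modulus that does not depend on the structure. Indeed, if $\xbar$ and $\ybar$ are close pairs, then $\alpha=\tv{\xbar=\ybar}$ is close to $\top$, by compactness of $\Lambda$. Moreover $\tv{\theta(\xbar)}\wedge\alpha=\tv{\theta(\ybar)}\wedge\alpha$, and $\wedge$ is uniformly continuous. In particular, the metric completion of a $\Lambda$-structure is a $\Lambda$-structure.

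Let $\Lc$ be the language with the metric $d$ and binary predicates for $f(\tv{x=y})$ and $f(\tv{R(x,y)})$, where $f$ ranges over a countable dense subset of $C(\Lambda,[0,1])$. Let $\Kc_n$ be the set of $\Lambda$-structures on $\{x_1,\dots,x_n\}$. It is a closed subset of a finite power of $\Lambda$. The $\Lambda$-structures on which $d$ is a complete metric are the models of a universal $\Lc$-theory $T_0$, which says that the predicates on each $n$-tuple take the values prescribed by a point of $\Kc_n$. Thus $\Kc_n$ is the space of quantifier-free $n$-types of $T_0$.

\begin{defn}
For subsets $A,B,C$ of a $\Lambda$-set, let $\tv{x\in A}=\bigvee_{a\in A}\tv{x=a}$. Write $B\indast_AC$ if $\tv{b=c}\le\tv{b\in A}$ for all $b\in B$ and $c\in C$.
\end{defn}

Equivalently, $B\indast_AC$ holds when
\begin{equation}\label{eq:free}
\tv{b=c}=\bigvee_{a\in A}\tv{b=a}\wedge\tv{a=c}
\end{equation}
for all $b\in B$ and $c\in C$. So $\indast$ is symmetric. Directly from the definition, $B\indast_AC$ implies $A'B\indast_{A'}A'C$ for every $A'\supseteq A$.

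\begin{lem}\label{lem:patch}\
\begin{enumerate}
\item If two $\Lambda$-sets $B$ and $C$ agree on $A=B\cap C$, then \eqref{eq:free} makes $B\cup C$ a $\Lambda$-set extending both, in which $B\indast_AC$.
\item Let $(X_i)_{i\in I}$ be subsets of a $\Lambda$-set $X$ with $X_i\indast_{X_i\cap X_j}X_j$ for all $i,j$. If each $X_i$ is expanded to a $\Lambda$-structure, and these agree on pairwise intersections, then $X$ can be expanded to a $\Lambda$-structure extending all of them.
\end{enumerate}
In particular, $\Lambda$-structures can be amalgamated, including over the empty set.
\end{lem}
\begin{proof}
For (1), formula \eqref{eq:free} returns the given value if $b$ or $c$ is in $A$. Up to symmetry, there are two new cases of transitivity. For $b,b'\in B$, $c\in C$ and $a,a'\in A$, they follow from
\begin{gather*}
\tv{b'=b}\wedge\tv{b=a}\wedge\tv{a=c}\le\tv{b'=a}\wedge\tv{a=c},\\
\tv{b=a}\wedge\tv{a=c}\wedge\tv{c=a'}\wedge\tv{a'=b'}\le\tv{b=a}\wedge\tv{a=a'}\wedge\tv{a'=b'}\le\tv{b=b'}.
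\end{gather*}

For (2), write $R_i(\ubar)$ for the value of $R(\ubar)$ in $X_i$, and define
\[
\tv{R(\xbar)}=\bigvee_{i\in I}\ \bigvee_{\ubar\in X_i^2}\tv{\xbar=\ubar}\wedge R_i(\ubar).
\]
This makes $X$ a $\Lambda$-structure. If $\xbar\in X_j^2$, then clearly $\tv{R(\xbar)}\ge R_j(\xbar)$. Conversely, for $\ubar\in X_i^2$, applying \eqref{eq:free} in both coordinates gives
\[
\tv{\xbar=\ubar}\wedge R_i(\ubar)=\bigvee_{\wbar\in(X_i\cap X_j)^2}\tv{\xbar=\wbar}\wedge\tv{\wbar=\ubar}\wedge R_i(\ubar).
\]
Each term on the right is at most $\tv{\xbar=\wbar}\wedge R_i(\wbar)=\tv{\xbar=\wbar}\wedge R_j(\wbar)\le R_j(\xbar)$.
\end{proof}

To get a model completion, we also need extensions to survive small perturbations of the base.

\begin{lem}\label{lem:open}
The restriction map $\Kc_{n+1}\to\Kc_n$ is surjective and open.
\end{lem}
\begin{proof}
Surjectivity follows from Lemma~\ref{lem:patch}. Let $r\in\Kc_{n+1}$, and let $p_m\in\Kc_n$ converge to the restriction of $r$. We must find extensions $r_m$ of $p_m$ converging to $r$. Write $y$ for $x_{n+1}$. Call an atom \emph{new} if it mentions $y$ and \emph{old} otherwise.

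There are finitely many pairs $(\Delta,\theta)$ in which $\Delta$ is a non-empty set of new atoms, $\theta$ is old, and $\Delta\vdash\theta$. Apply Lemma~\ref{lem:Lambda}(4) to each of the corresponding inequalities $\bigwedge_{\delta\in\Delta}r(\delta)\le r(\theta)$. For each new atom $\delta$, take the meet of $r(\delta)$ and all the approximations to it so obtained. This gives values $v_m(\delta)\to r(\delta)$ such that
\begin{equation}\label{eq:new}
\bigwedge_{\delta\in\Delta}v_m(\delta)\le p_m(\theta)
\end{equation}
for all such pairs. If $\Delta$ is empty and $\Delta\vdash\theta$, then \eqref{eq:new} holds trivially. Put $v_m=p_m$ on old atoms, and for every atom $\theta$ define
\[
r_m(\theta)=\bigvee_{\Delta\vdash\theta}\ \bigwedge_{\delta\in\Delta}v_m(\delta).
\]
Distributivity and the transitivity of $\vdash$ show that $r_m\in\Kc_{n+1}$. The same finite expression with $r$ in place of $v_m$ equals $r(\theta)$, so $r_m\to r$.

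It remains to show that $r_m(\theta)=p_m(\theta)$ for old $\theta$. Clearly $r_m(\theta)\ge p_m(\theta)$. Suppose that $\Delta\vdash\theta$, and split $\Delta$ into its new part $\Delta_1$ and its old part $\Delta_0$. Let $\Gamma$ be the set of old consequences of $\Delta_1$. We claim that $\Gamma\cup\Delta_0\vdash\theta$. If $\Delta_1$ contains an equation between $y$ and some $x_i$ with $i\le n$, this follows by substituting $x_i$ for $y$. Otherwise, any classical model of $\Delta_0$ extends to a model of $\Delta$: interpret $y$ as a fresh point and make $R$ true on all pairs involving it. So in that case $\Delta_0\vdash\theta$. The claim and \eqref{eq:new} now give
\[
\bigwedge_{\delta\in\Delta}v_m(\delta)\le\bigwedge_{\delta\in\Gamma\cup\Delta_0}p_m(\delta)\le p_m(\theta).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:QE}
$T_0$ has a model completion $T_h$, which is complete and eliminates quantifiers. If $X$ is a small $\Lambda$-structure, then every embedding of a subset of $X$ into the monster model of $T_h$ extends to $X$.
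\end{prop}
\begin{proof}
For a quantifier-free formula $\varphi(\xbar,y)$, regarded as a function on $\Kc_{n+1}$, let $\varphi^\flat(p)$ be the minimum of $\varphi$ over the extensions of $p\in\Kc_n$. This function is lower semicontinuous by compactness and upper semicontinuous by Lemma~\ref{lem:open}. Hence it is a uniform limit of quantifier-free formulas. Let $T_h$ consist of $T_0$ and the conditions
\[
\sup_{\xbar}\big|\inf_y\varphi(\xbar,y)-\varphi^\flat(\xbar)\big|=0.
\]
By amalgamation, these hold in every existentially closed model of $T_0$, so every model of $T_0$ embeds in a model of $T_h$. They give quantifier elimination directly, and $T_h$ is complete because $\Kc_0$ is a single point. They also imply that every one-point extension of a finite subset of a model is approximately realized in that model. The last statement follows by saturation, adding one point at a time.
\end{proof}

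For the rest of this section, $\Ob$ is the monster model of $T_h$.

\subsection{Strict simplicity}

\begin{prop}\label{prop:simple}
$T_h$ is simple and unstable, and $\indast$ is non-dividing independence.
\end{prop}
\begin{proof}
Take distinct points $a_i,b_i$ for $i<\omega$, and give every equation between distinct points the value $\bot$. Let $\tv{R(a_i,b_j)}=\top$ for $i<j$, and give all other instances of $R$ the value $\bot$. This is a $\Lambda$-structure, so it embeds in $\Ob$. Hence the definable predicate $|\tv{R(x,y)}|$ has the order property.

We now check the conditions of Fact~\ref{fact:KP}. Invariance and finite character are clear, and we have already seen symmetry. The relation $B\indast_AC$ says exactly that $\tv{b\in A}=\tv{b\in AC}$ for all $b\in B$. Transitivity therefore follows from $\tv{b\in A}\le\tv{b\in AC}\le\tv{b\in ACD}$. Local character holds because, by Lemma~\ref{lem:Lambda}(2), $\tv{b\in A}=\tv{b\in A_0}$ for some countable $A_0\subseteq A$. For extension, amalgamate a copy of $AB$ with $AC$ over $A$ as in Lemma~\ref{lem:patch}, and embed the result in $\Ob$ over $AC$.

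For the independence theorem, let $A,B_0,B_1,C_0,C_1$ be as in its statement. Regard $A$, $B_0$ and $B_1$ as tuples with disjoint index sets, and let $C$ be a fourth disjoint set indexing both $C_0$ and $C_1$. We name these index sets after the tuples. The set $X_2=AB_0B_1$ inherits a $\Lambda$-structure from $\Ob$. For $i<2$, give $X_i=AB_iC$ the $\Lambda$-structure of $AB_iC_i$. These three structures agree on their pairwise intersections, since $C_0\equiv_AC_1$.

Make $X=AB_0B_1C$ a $\Lambda$-set by applying Lemma~\ref{lem:patch}(1) to $X_2$ and $AC$. Since $C_i\indast_AB_i$, this induces the given equality on each $X_i$. From $B_0\indast_AB_1$ we get $X_0\indast_{AC}X_1$. From $B_{1-i}\indast_AC$ we get $X_2\indast_{AB_i}X_i$ for $i<2$. So Lemma~\ref{lem:patch}(2) expands $X$ to a $\Lambda$-structure extending all three. Embed $X$ in $\Ob$ over $AB_0B_1$. By quantifier elimination, the image of $C$ is as required.
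\end{proof}

\subsection{\texorpdfstring{The types of $T_h$ are contractible}{The types are contractible}}

Let $p(\xbar)$ be a complete type over a set $A$, in a small number of variables. If $Y$ is a $\Lambda$-set, call $f:Y\to p(\Ob)$ a \emph{morphism} if $\tv{y=y'}\le\tv{f(y)=f(y')}$ for all $y,y'\in Y$. A morphism is $1$-Lipschitz. The next lemma is an analogue of the injectivity of hyperconvex spaces; compare \cite{JMP} for generalized metrics.

\begin{lem}\label{lem:inj}
If $Y\subseteq Y'$ are small $\Lambda$-sets, then every morphism $f:Y\to p(\Ob)$ extends to a morphism $Y'\to p(\Ob)$.
\end{lem}
\begin{proof}
By induction we may assume that $Y'=Y\cup\{z\}$. Put $\lambda_y=\tv{y=z}$ and $\lambda=\bigvee_{y\in Y}\lambda_y$. Let $N\subseteq\Ob$ consist of $A$ and the entries of all the tuples $f(y)$. For each atom $\theta(\xbar)$ over the disjoint union of $N$ and $\xbar$, define
\[
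v_0(\theta)=\bigwedge_{\bbar\in p(\Ob)}\tv{\theta(\bbar)},\qquad
v(\theta)=v_0(\theta)\vee\bigvee_{y\in Y}\big(\lambda_y\wedge\tv{\theta(f(y))}\big).
\]
Condition \eqref{eq:horn} is preserved by meets, so $v_0$ is a $\Lambda$-structure. We have $v_0(\theta)\le\tv{\theta(f(y))}$ and $\lambda_y\wedge\lambda_{y'}\le\tv{f(y)=f(y')}$ for all $y,y'\in Y$. It follows that
\begin{equation}\label{eq:local}
\lambda_y\wedge v(\theta)=\lambda_y\wedge\tv{\theta(f(y))}.
\end{equation}

To see that $v$ is a $\Lambda$-structure, suppose that $\Delta\vdash\theta$ and let $\alpha=\bigwedge_{\delta\in\Delta}v(\delta)$. Since $v(\delta)\le v_0(\delta)\vee\lambda$ for each $\delta$, we have $\alpha\le v_0(\theta)\vee\lambda$. By \eqref{eq:local}, we have $\alpha\wedge\lambda_y\le v(\theta)$ for each $y$. Hence $\alpha\le v_0(\theta)\vee(\alpha\wedge\lambda)\le v(\theta)$.

If $\theta$ is an atom over $N$ or over $A\xbar$, then $\tv{\theta(\bbar)}$ is the same for all $\bbar\in p(\Ob)$, and $v(\theta)$ is this common value. So we can embed $v$ in $\Ob$ over $N$, and the image $\cbar$ of $\xbar$ realizes $p$. Applying \eqref{eq:local} to the atoms $x_i=f(y)_i$ gives $\lambda_y\le\tv{\cbar=f(y)}$. We may therefore set $f(z)=\cbar$.
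\end{proof}

\begin{thm}\label{thm:example}
$T_h$ is a strictly simple theory in a countable language, with quantifier elimination. Let $p$ be a complete type over any small set.
\begin{enumerate}
\item Any two points of $p(\Ob)$ are joined by an $h$-path in $p(\Ob)$.
\item If $p$ has finitely many variables, then $p(\Ob)$ is contractible.
\end{enumerate}
In particular, $T_h$ is $h$-connected, has $(\star)$, and has no non-algebraic crisp imaginary types.
\end{thm}
\begin{proof}
The first statement is given by Propositions~\ref{prop:QE} and~\ref{prop:simple}. The last follows from (1) and Proposition~\ref{prop:star}.

For (1), since $\iota(0,1)=\bot$, every map $\{0,1\}\to p(\Ob)$ is a morphism. By Lemma~\ref{lem:inj}, it extends to a morphism $\gamma:Q\to p(\Ob)$. Then $d(\gamma(q),\gamma(q'))\le h(|q-q'|)$. As $p(\Ob)$ is complete, $\gamma$ extends continuously to $[0,1]$. The bound persists, because $h$ is non-decreasing and any interval can be approximated from inside by intervals with endpoints in $Q$.

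For (2), let $p$ have $n$ variables and fix $\bbar\in p(\Ob)$. Make $p(\Ob)\times Q$ a $\Lambda$-set by
\[
\tv{(\ybar,q)=(\ybar',q')}=\tv{\ybar=\ybar'}\wedge\iota(q,q').
\]
Enumerate $p(\Ob)$ as $(\ybar_\xi)_\xi$ with all proper initial segments small. We recursively define a morphism $H:p(\Ob)\times Q\to p(\Ob)$ with $H(\ybar,0)=\ybar$ and $H(\ybar,1)=\bbar$.

Suppose that $H$ is defined on $\{\ybar_\zeta:\zeta<\xi\}\times Q$. Set $H(\ybar_\xi,0)=\ybar_\xi$ and $H(\ybar_\xi,1)=\bbar$. The result is still a morphism, since $\iota(0,1)=\bot$ and, for $\zeta<\xi$,
\begin{gather*}
\tv{\ybar_\xi=\ybar_\zeta}\wedge\iota(0,q)\le\tv{\ybar_\xi=\ybar_\zeta}\wedge\tv{\ybar_\zeta=H(\ybar_\zeta,q)}\le\tv{\ybar_\xi=H(\ybar_\zeta,q)},\\
\iota(1,q)\le\tv{\bbar=H(\ybar_\zeta,q)}.
\end{gather*}
Lemma~\ref{lem:inj} now extends $H$ to $\{\ybar_\xi\}\times Q$. At the end of the recursion we have
\[
d(H(\ybar,q),H(\ybar',q'))\le n\,d(\ybar,\ybar')+h(|q-q'|).
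\]
So $H$ extends to a contraction $p(\Ob)\times[0,1]\to p(\Ob)$.
\end{proof}

This answers Question~\ref{q:hanson}. Only (2) uses that $\Ob$ is saturated in its own cardinality. Over a set $A$, the proof of (1) for finite tuples works in any $(|A|+\aleph_0)^+$-saturated model.

\section{Lipschitz paths force stability}\label{sec:lip}

We now show that the assumption $h(t)/t\to\infty$ cannot be weakened. Instability gives a set $Z$ of pairs that stays away from the diagonal. Simplicity makes $Z$ closed under crossing over in indiscernible sequences, much like the complement of an equation in the sense of \cite{PS}. From short paths we build Hamming cubes whose antipodal pairs lie in $Z$. Crossing random pairs then halves their Hamming distance, which eventually brings $Z$ too near the diagonal. In this last step the cubes play the part that the probability algebra plays in \cite{BYrand}.

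Throughout this section, $T$ is strictly simple and $\ind$ is non-dividing independence. A family is \emph{independent} over $A$ if each member is independent over $A$ from the union of the others. We use the following standard observation.

\begin{lem}\label{lem:count}
If $(B_\alpha)_{\alpha\in I}$ is independent over $A$ and $|D|+|T|\le\kappa$, then $B_\alpha\ind_AD$ for all but at most $\kappa$ indices $\alpha$.
\end{lem}
\begin{proof}
Write $B_J=\bigcup_{\alpha\in J}B_\alpha$. By local character, there is $J\subseteq I$ with $|J|\le\kappa$ and $D\ind_{AB_J}B_I$. For $\alpha\notin J$ we also have $B_\alpha\ind_AB_J$, so $B_\alpha\ind_AD$ by symmetry and transitivity.
\end{proof}

\subsection{Separated pairs}

If every type over a model had a unique non-dividing extension to each larger set, then local character would bound the number of types over any model $N$ by $(|N|+2)^{|T|}$, and $T$ would be stable. So we may fix a model $M$, a type $q(y)$ over $M$, a finite tuple $a$, a formula $\varphi(x,y)$ over $M$, and realizations $c_0,c_1$ of $q$ such that
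\[
c_i\ind_Ma\quad\text{and}\quad\varphi(a,c_i)=i\qquad(i<2).
\]
Let $p=\tp(a/M)$.

\begin{defn}
Let $Z\subseteq S_{xx'}(M)$ be the set of types of pairs $(b,b')$ of realizations of $p$ for which there is $c\models q$ with $c\ind_Mbb'$, $\varphi(b,c)=0$ and $\varphi(b',c)=1$.
\end{defn}

We say that a pair lies in a subset of $S_{xx'}(M)$ when its type does. Since $\varphi$ is uniformly continuous, there is $\delta>0$ such that
\begin{equation}\label{eq:sep}
d(b,b')>\delta\qquad\text{for all pairs $(b,b')$ in $Z$.}
\end{equation}

\begin{lem}\label{lem:cross}
For every open $U\supseteq Z$ there are an open $U'\supseteq Z$ and an integer $K\ge2$ with the following property: if $(b_k,b'_k)$ lies in $U'$ for all $k<K$, then $(b_k,b_l')$ lies in $U$ for some $k\ne l$.
\end{lem}
\begin{proof}
First, $Z$ is closed. For $c\models q$, we have $bb'\ind_Mc$ if and only if $\psi(b,b',c)\ge\e$ whenever $\psi$ is a formula over $M$ and the condition $\psi(x,x',c)\le\e$ divides over $M$. Whether this condition divides depends only on $q$. So $Z$ is the projection of a closed set of types.

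Suppose that the lemma fails for $U$. By compactness and Ramsey's theorem, there is an $M$-indiscernible sequence of pairs $e_k=(b_k,b_k')$ in $Z$ such that $(b_0,b_1')$ is not in $U$. Let $c$ witness that $e_0$ is in $Z$. Let $\cbar$ be a sequence of $|T|^+$ realizations of $\tp(c/Me_0)$ that is independent over $Me_0$. Since $c\ind_Me_0$, this sequence is independent over $M$, and $\cbar\ind_Me_0$. By the definition of dividing, there is $\cbar'$ with $\cbar'e_k\equiv_M\cbar e_0$ for all $k$. By Lemma~\ref{lem:count}, some entry of $\cbar'$ is independent from $e_0e_1$ over $M$. That entry witnesses that $(b_0,b_1')$ is in $Z$, which is a contradiction.
\end{proof}

\subsection{Building cubes}

For a binary sequence $\eta$, let $\eta^*$ be the sequence obtained by flipping every coordinate.

\begin{lem}\label{lem:cube}
Suppose that $T$ is $h$-connected, and let $n\ge1$. Then there are realizations $(b_\eta)_{\eta\in2^n}$ of $p$ such that $(b_\eta,b_{\eta^*})$ lies in $Z$ for every $\eta$, and $d(b_\eta,b_\nu)\le2h(1/n)$ whenever $\eta$ and $\nu$ differ in exactly one coordinate.
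\end{lem}
\begin{proof}
Let $\e=h(1/n)$. Fix a model $N\supseteq Ma$, and put $\kappa=|N|+|T|$ and $\lambda=\kappa^{++}$. Let $\Nc\succeq N$ be $\lambda^+$-saturated. Let $f_0$ be the identity on $\Nc$, and choose an elementary embedding $f_n:\Nc\to\Ob$ over $M$ with $f_n(\Nc)\ind_M\Nc$. By $h$-connectedness and compactness, there are elementary embeddings $f_1,\dots,f_{n-1}$ of $\Nc$ over $M$ such that
\[
d(f_{k-1}(x),f_k(x))\le\e\qquad\text{for all $x\in\Nc$ and $1\le k\le n$.}
\]
Let $N_k=f_k(N)$. We regard $N$ and its copies as enumerated tuples. Each copy is a model containing $M$.

\medskip\noindent\emph{Step 1: trees.} A \emph{$k$-tree} is a family $(P_\sigma)_{\sigma\in\lambda^{\le k}}$ of realizations of $\tp(N/M)$ with the following properties.
\begin{itemize}
\item If $\sigma\in\lambda^j$ with $j<k$, then $(P_{\sigma\alpha})_{\alpha<\lambda}$ is independent over $P_\sigma$, and $P_\sigma P_{\sigma\alpha}\equiv_MN_{k-j}N_{k-j-1}$ for all $\alpha$.
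\item If $\sigma,\tau\in\lambda^k$ differ in exactly one coordinate, then $d(P_\sigma,P_\tau)\le2\e$.
\end{itemize}
Being a $k$-tree depends only on the type of the family over $M$. We show by induction that $k$-trees exist for $k\le n$. The case $k=0$ is trivial.

Suppose that a $(k-1)$-tree exists. By extension and saturation, $\Nc$ contains $\kappa^+$ many $(k-1)$-trees with root $N$ that are independent over $N$. Their images under $f_k$ are independent over $N_k$. By Lemma~\ref{lem:count}, one of them, say $\Pc$, satisfies $f_k(\Pc)\ind_{N_k}N_{k-1}$.

Let $(\Pc^\alpha)_{\alpha<\lambda}$ be realizations of $\tp(f_{k-1}(\Pc)/f_k(\Pc))$ that are independent over $f_k(\Pc)$. Each $\Pc^\alpha$ is a $(k-1)$-tree within distance $\e$ of $f_k(\Pc)$, so any two of them are within distance $2\e$ of each other. The root of $\Pc^\alpha$ realizes $\tp(N_{k-1}/N_k)$ and is independent from $f_k(\Pc)$ over $N_k$. By transitivity, these roots are independent over $N_k$. Therefore $P_\varnothing=N_k$ and $P_{\alpha\sigma}=\Pc^\alpha_\sigma$ define a $k$-tree.

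\medskip\noindent\emph{Step 2: good pairs.} We have $a\ind_MN_n$. Use the independence theorem to amalgamate each $\tp(c_i/Ma)$ with one fixed non-dividing extension of $q$ to $N_n$, and then apply extension. This gives $c^0,c^1\models q$ with
\[
\varphi(a,c^i)=i,\qquad c^i\ind_MN_0\dots N_n,\qquad c^0\equiv_{N_n}c^1.
\]
Call a pair $(P,P')$ \emph{$k$-good} if there is $c\ind_MPP'$ with $cP\equiv_Mc^0N_k$ and $cP'\equiv_Mc^1N_k$. The pair $(P,P)$ is $n$-good for every $P\equiv_MN$. If $(P,P')$ is $0$-good, then the copies of $a$ in $P$ and $P'$ form a pair in $Z$.

\smallskip\noindent\emph{Claim.} Suppose that $k\ge1$, that $(P,P')$ is $k$-good, and that $PO\equiv_MP'O'\equiv_MN_kN_{k-1}$. If $O'\ind_{P'}P$ and $O\ind_PP'O'$, then $(O,O')$ is $(k-1)$-good.

\smallskip
To prove this, let $c$ witness that $(P,P')$ is $k$-good. Choose $e$ and $e'$ with $ePO\equiv_Mc^0N_kN_{k-1}$ and $e'P'O'\equiv_Mc^1N_kN_{k-1}$. Then $e'\equiv_{P'}c$, $e'\ind_{P'}O'$ and $c\ind_{P'}P$. The independence theorem over $P'$ gives $c'\ind_{P'}PO'$ with $c'\equiv_{PP'}c$ and $c'\equiv_{P'O'}e'$. By transitivity, $c'\ind_MPP'O'$.

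Now $e\equiv_Pc'$, $e\ind_PO$ and $c'\ind_PP'O'$. The independence theorem over $P$ gives $c''\ind_POP'O'$ with $c''\equiv_{PO}e$ and $c''\equiv_{PP'O'}c'$. By transitivity, $c''\ind_MOO'$, so $c''$ witnesses the claim.

\medskip\noindent\emph{Step 3: choosing a cube.} Fix an $n$-tree $(P_\sigma)_\sigma$. We choose distinct ordinals $\alpha_j^0,\alpha_j^1<\lambda$ for each $j<n$. For $\eta\in2^j$, write $\sigma(\eta)=(\alpha_0^{\eta_0},\dots,\alpha_{j-1}^{\eta_{j-1}})$. We will arrange that
\[
(P_{\sigma(\eta)},P_{\sigma(\eta^*)})\text{ is $(n-j)$-good for all $\eta\in2^j$.}
\]
This holds for $j=0$. Suppose that it holds for some $j<n$. For $\beta<\lambda$, let $D_\beta$ be the union of the models $P_{\sigma(\eta)}$ and $P_{\sigma(\eta)\beta}$ over all $\eta\in2^j$. Let $G(\beta)$ be the set of $\alpha<\lambda$ such that
\[
P_{\sigma(\eta)\alpha}\ind_{P_{\sigma(\eta)}}D_\beta
\]
fails for some $\eta\in2^j$. By Lemma~\ref{lem:count}, $|G(\beta)|\le\kappa$. Choose $\beta\in\lambda\setminus\kappa^+$ outside $\bigcup_{\alpha<\kappa^+}G(\alpha)$, and then choose $\alpha<\kappa^+$ outside $G(\beta)$. By the claim, both $(P_{\sigma(\eta)\alpha},P_{\sigma(\eta^*)\beta})$ and $(P_{\sigma(\eta)\beta},P_{\sigma(\eta^*)\alpha})$ are $(n-j-1)$-good for every $\eta\in2^j$. So we may take $\alpha_j^0=\alpha$ and $\alpha_j^1=\beta$.

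Finally, for $\eta\in2^n$, let $b_\eta$ be the copy of $a$ in $P_{\sigma(\eta)}$.
\end{proof}

\subsection{The threshold}

\begin{thm}\label{thm:lip}
If $\liminf_{t\to0}h(t)/t<\infty$, then every simple $h$-connected theory is stable.
\end{thm}
\begin{proof}
Suppose that $T$ is strictly simple and $h$-connected, and keep the notation above. Since $h$ is non-decreasing, there are a constant $C$ and an infinite set $I$ of positive integers with $h(1/n)\le C/n$ for $n\in I$. For each $n\in I$, fix a cube $(b_\eta)_{\eta\in2^n}$ as in Lemma~\ref{lem:cube}. Then
\begin{equation}\label{eq:hamming}
d(b_\eta,b_\nu)\le\frac{2C}{n}\,|\{i:\eta_i\ne\nu_i\}|.
\end{equation}

For $\vartheta\in(0,1]$, let $\mu_\vartheta$ be the law of the following random pair $(\eta,\nu)$. The sequence $\eta$ is uniform in $2^n$, and $\nu$ is obtained from $\eta$ by flipping each coordinate independently with probability $\vartheta$. Let $\pi_{n,\vartheta}(U)$ be the $\mu_\vartheta$-probability that $(b_\eta,b_\nu)$ lies in $U$. Call $\vartheta$ \emph{persistent} if $\liminf_{n\in I}\pi_{n,\vartheta}(U)>0$ for every open $U\supseteq Z$. Since antipodal pairs lie in $Z$, the value $1$ is persistent.

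We claim that if $\vartheta$ is persistent, then so is $\vartheta/2$. Given $U$, take $U'$ and $K$ from Lemma~\ref{lem:cross}. Choose a random set $D\subseteq n$ containing each coordinate independently with probability $\vartheta$, and a uniformly random $\zeta\in2^{n\setminus D}$. Given $(D,\zeta)$, sample $K$ independent pairs $(\eta^k,\nu^k)$ as follows. Off $D$, both sequences equal $\zeta$. On $D$, the sequence $\eta^k$ is uniform and $\nu^k$ is its flip.

Each pair $(\eta^k,\nu^k)$ has law $\mu_\vartheta$. For $k\ne l$, the sequences $\eta^k$ and $\nu^l$ agree off $D$ and are independent and uniform on $D$, so $(\eta^k,\nu^l)$ has law $\mu_{\vartheta/2}$. By conditional independence and Jensen's inequality, all $K$ pairs $(b_{\eta^k},b_{\nu^k})$ lie in $U'$ with probability at least $\pi_{n,\vartheta}(U')^K$. When this happens, some $(b_{\eta^k},b_{\nu^l})$ with $k\neq l$ lies in $U$. Therefore
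\[
K^2\,\pi_{n,\vartheta/2}(U)\ge\pi_{n,\vartheta}(U')^K,
\]
which proves the claim.

It follows that there is a persistent $\vartheta$ with $2C\vartheta<\delta$. By \eqref{eq:sep}, the open set $U$ defined by $d(x,x')>\delta$ contains $Z$. But \eqref{eq:hamming} and the law of large numbers give $\pi_{n,\vartheta}(U)\to0$ as $n\to\infty$ in $I$. This is a contradiction.
\end{proof}

Theorems~\ref{thm:example} and~\ref{thm:lip} together prove the Main Theorem.

\begin{cor}
For any modulus $h$, a strictly simple $h$-connected theory exists if and only if $\lim_{t\to0}h(t)/t=\infty$.\qed
\end{cor}

The proof of Lemma~\ref{lem:cube} moves a whole saturated model at once, so it depends on having one modulus for tuples of all lengths. We do not know whether this uniformity is needed.

\begin{quest}
Suppose that $T$ is simple, and that any two finite tuples with the same type over a model are joined within that type by a rectifiable path. Must $T$ be stable?
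\end{quest}

Finally, the random graph is supersimple and $\aleph_0$-categorical, and so are Hilbert spaces and atomless probability algebras. Our construction is not designed to have either property.

\begin{quest}
Can a strictly simple theory with $(\star)$ be supersimple? Can it be $\aleph_0$-categorical?
\end{quest}

\end{document}
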